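# Lifting critical block sensitivity by a shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Göös and Pitassi proved that critical block sensitivity lifts to randomised communication complexity, both for two players and for $k$ players. We give a shorter proof that uses no outside result. The players sample one uniform input in public, and each of them either adds a common shift to his share or leaves it alone. The gadget is built by a short induction, which replaces the appeal to the Barrington–Cleve theory of branching programs. It has $O(\log^3 k)$ bits per player, where the original has $k^{o(1)}$.

## 1. The theorem

A *search problem* is a relation $S\subseteq\{0,1\}^n\times Q$ in which every input has a feasible solution. An input is *critical* if it has exactly one. Write $\alpha^B$ for $\alpha$ with the bits in $B$ flipped. For a function $f$ on $\{0,1\}^n$, let $\mathrm{bs}(f,\alpha)$ be the largest number of disjoint blocks $B$ with $f(\alpha^B)\ne f(\alpha)$. The *critical block sensitivity* of $S$ is
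$$\mathrm{cbs}(S)=\min_{f\text{ solving }S}\ \max_{\alpha\text{ critical}}\ \mathrm{bs}(f,\alpha).$$

Let $g\colon X^k\to\{0,1\}$ be a *gadget*. An input to $S\circ g^n$ is a matrix $x\in X^{k\times n}$ whose row $\ell$ belongs to player $\ell$. Applying $g$ to the columns gives a string $g^n(x)$, and the players must find a feasible solution for it.

In *unique disjointness*, $\mathrm{UDISJ}_{k,b}$, the inputs are sets $I_1,\dots,I_k\subseteq[b]$ with at most one common element. The players must decide whether there is one.

As in [GP], protocols may use public coins. Cost and error are worst-case.

> **Theorem.** For every $k\ge2$ there is an explicit gadget $g\colon X^k\to\{0,1\}$, with $\log_2|X|\le 8\log_2^3k$ and with $|X|=4$ when $k=2$, that has the following property. Let $S$ be any search problem with $b=\mathrm{cbs}(S)\ge1$. Let $\Pi$ be a protocol for $S\circ g^n$ with cost $c$ and error $\varepsilon<1/2$.
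>
> **(a)** If $k=2$, then $c\ge(1-2\varepsilon)^2\,b/100$.
>
> **(b)** $\mathrm{UDISJ}_{k,b}$ has a protocol with error $1/4$ and cost at most $\lceil16/(1-2\varepsilon)^2\rceil\cdot c$, in the same model as $\Pi$. The model may be number-on-forehead, or number-in-hand with a blackboard or with private channels.

Parts (a) and (b) give Theorems 1 and 2 of [GP] at full strength. In (a) the gadget is the same as theirs.

### Previous proofs

Huynh and Nordström [HN] proved the two-party bound, under an extra consistency assumption, by information complexity. Anshu, Ben-David and Kundu [ABK] lifted a stronger measure for two parties, also by information complexity.

The simplest proof I know of, and the only one for $k$ players, is that of Göös and Pitassi [GP]. Following Zhang [Zha], they reduce from unique disjointness. Their gadget must be *versatile*: it must contain AND, reduce to its own negation, and be random-self-reducible. Their reduction has one stage for each property.

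To obtain versatile gadgets with $k^{o(1)}$ bits per player, they randomise permutation branching programs and cite Cleve's strengthening [Cle] of Barrington's theorem [Bar]. For (a) they also cite the linear lower bound for disjointness [KS, Raz, BJKS].

### What is new

1. **One property replaces the three.** We need only a bijective shift that changes the gadget's value. We sample a uniform input first and shift it afterwards. Bijections preserve uniformity, so nothing has to be re-randomised, and the reduction is the single formula (3).
2. **One induction replaces the branching programs.** Lemma 1 builds the gadget for every $k$ from addition of two-digit numbers. It also gives the better size bound.
3. **Nothing is quoted.** Sections 2 and 3 replace the whole argument of [GP], together with the results of Barrington and Cleve. Section 4 adds a short proof of the disjointness bound. A reader who accepts that bound, as [GP] do, can skip it.

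I keep two ideas from the earlier proofs: choosing $f$ to be the most likely feasible output [HN], and assigning one disjointness coordinate to each sensitive block [Zha, GP].

Section 5 is not needed for the theorem. It derives the best-known application in [GP], the $\Omega(N/\log N)$ bound on monotone depth.

## 2. The gadget

**Lemma 1.** *For every $k\ge2$ there are an abelian group $X$, of the size stated in the theorem, and maps $h\colon X\to\{0,1\}$ and $d\colon X\to X$ with the following property. For each $s\in\{1,\dots,k\}$, the map*
$$w\mapsto w+s\,d(w)$$
*is a bijection of $X$ that changes the value of $h$ at every point.*

*Proof.* For $k=2$, take $X=\mathbb Z_4$. Let $h(w)=1$ iff $w\in\{2,3\}$, and let $d(w)$ be $1$ for odd $w$ and $-1$ for even $w$. The two maps are $w\mapsto3-w$ and $w\mapsto w+2$.

For larger $k$, call $d\colon\mathbb Z_M^r\to\{0,1\}^r$ *triangular* if each coordinate $d(w)_t$ depends only on $w_1,\dots,w_{t-1}$. For such $d$ the map $w\mapsto w+s\,d(w)$ is a bijection, because $w_1,w_2,\dots$ can be recovered in turn from the image.

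We show by induction that for $M=2,4,16,256,\dots$ and $r=\log_2^2M$ there are a map $h\colon\mathbb Z_M^r\to\{0,1\}$ and a triangular $d$ with
$$h(w+s\,d(w))\ne h(w)\qquad\text{for all }w\text{ and all }s\not\equiv0\pmod M.\tag{1}$$
This suffices. The first $M>k$ in the sequence satisfies $M\le k^2$, so $X=\mathbb Z_M^r$ has $\log_2|X|=\log_2^3M\le8\log_2^3k$.

For $M=2$, take $h(w)=w$ and $d(w)=1$.

To pass from $M$ to $M^2$, write the coordinates of $w\in\mathbb Z_{M^2}^r$ in base $M$, so that $w=w^{\rm lo}+Mw^{\rm hi}$. Put $L(w)=h(w^{\rm lo})$ and $H(w)=h(w^{\rm hi})$. For four vectors $w,u_0,u_1,v\in\mathbb Z_{M^2}^r$ define
$$h'(w,u_0,u_1,v)=H(u_a)\oplus L(v),\qquad\text{where }a=L(w).$$
Define the new shift $d'(w,u_0,u_1,v)$ part by part:

| part | shift |
|---|---|
| $w$ | $d(w^{\rm lo})$ |
| $u_a$ | $d(u_a^{\rm hi})$ |
| $u_{1-a}$ | $0$ |
| $v$ | $d(v^{\rm lo})$ if $H(u_0)=H(u_1)$, and $0$ otherwise |

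It is triangular in the order $w,u_0,u_1,v$, and the new dimension is $4r=\log_2^2(M^2)$. Now add $s\,d'$, where $s\not\equiv0\pmod{M^2}$.

- *Suppose $M\mid s$.* No low digit changes, so $a$ and $L(v)$ stay fixed. The vector $u_a^{\rm hi}$ increases by $(s/M)\,d(u_a^{\rm hi})$ modulo $M$, so $H(u_a)$ flips by (1).
- *Suppose $M\nmid s$.* Then $a$ flips by (1), so the first term of $h'$ now reads the vector that did not move. That term therefore changes exactly if $H(u_0)\ne H(u_1)$ held before the shift. By (1) and the table, $L(v)$ changes exactly in the opposite case.

In both cases $h'$ flips. ∎

Our gadget is
$$g(x_1,\dots,x_k)=h(x_1+\dots+x_k).$$
We use only the following fact about it.

> **Shift property.** Fix a nonempty set of players, and let each of them add $d(w)$ to his entry, where $w=x_1+\dots+x_k$ is the original sum. This is a bijection of $X^k$ that exchanges $g^{-1}(0)$ and $g^{-1}(1)$.

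Indeed, if $s$ players move, the new sum is $w+s\,d(w)$, so $g$ flips. The new sum determines $w$, hence $d(w)$, so the old entries can be recovered. In particular, $g$ takes both values.

## 3. The reduction

**Lemma 2.** *In the setting of the theorem, there is a protocol of cost $c$, in the same model as $\Pi$, on inputs $I_1,\dots,I_k\subseteq[b]$. It accepts with probability at least $1-\varepsilon$ if $\bigcap_\ell I_\ell$ is empty, and with probability at most $1/2$ if $\bigcap_\ell I_\ell$ is a singleton.*

*Proof.* Let $\mu_\beta$ be the uniform distribution on $\{x:g^n(x)=\beta\}$. Under $\mu_\beta$ the columns are independent, and column $j$ is uniform on $g^{-1}(\beta_j)$. Let $p(\beta,q)$ be the probability that $\Pi$ outputs $q$ on $x\sim\mu_\beta$.

Let $f(\beta)$ be a feasible solution for $\beta$ that maximises $p(\beta,\cdot)$ among feasible solutions. Every $q\ne f(\beta)$ has $p(\beta,q)\le1/2$: an infeasible $q$ has probability at most $\varepsilon$, and a feasible one is no more likely than $f(\beta)$.

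By the definition of $b$, there are a critical input $\alpha$, with unique solution $q$, and disjoint blocks $B_1,\dots,B_b$ with $f(\alpha^{B_i})\ne q$. Thus
$$p(\alpha,q)\ge1-\varepsilon,\qquad p(\alpha^{B_i},q)\le\tfrac12\quad\text{for all }i.\tag{2}$$

The players publicly sample $x\sim\mu_\beta$ for $\beta=\alpha^{B_1\cup\dots\cup B_b}$. With $w_j$ the sum of column $j$ of $x$, they put
$$x'_{\ell j}=\begin{cases}x_{\ell j}+d(w_j)&\text{if }j\in B_i\text{ for some }i\notin I_\ell,\\ x_{\ell j}&\text{otherwise.}\end{cases}\tag{3}$$
Anyone who sees $I_\ell$ can compute row $\ell$ of $x'$. So in each of the models the players can run $\Pi$ on $x'$ with no extra communication. They accept iff the output is $q$.

If $i\notin\bigcap_\ell I_\ell$, then each column $j\in B_i$ is shifted by a nonempty set of players. By the shift property it becomes uniform on $g^{-1}(\alpha_j)$. All other columns are untouched, and the columns remain independent. Hence $x'\sim\mu_\alpha$ if the intersection is empty, and $x'\sim\mu_{\alpha^{B_i}}$ if it is $\{i\}$. Now apply (2). ∎

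**Proof of (b).** Run this protocol $t=\lceil16/(1-2\varepsilon)^2\rceil$ times independently. Compare the fraction of accepting runs with the midpoint of $1/2$ and $1-\varepsilon$. The fraction has variance at most $1/(4t)$, and its mean lies at least $(1-2\varepsilon)/4$ from the midpoint, on the correct side. By Chebyshev's inequality the error is at most $1/4$. ∎

## 4. Two players, from first principles

The next lemma is a form of the disjointness lower bound. Its input distribution and its use of rectangles come from [Raz, BJKS]. A standard exponential-moment estimate takes the place of entropy. Write $I+i=I\cup\{i\}$ and $I-i=I\setminus\{i\}$.

**Lemma 3.** *Let $D(I,J)\in\{0,1\}$, for $I,J\subseteq[b]$, be computed by a deterministic two-party protocol of cost $c$. Choose $T,U\subseteq[b]$ uniformly and independently, and put $I=U\cap T$ and $J=U\setminus T$. Then*
$$\sum_{i=1}^b\mathbb E\big[D(I-i,J-i)-D(I+i,J+i)\big]\le5\sqrt{bc}.$$

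*Proof.* The protocol partitions its inputs into at most $2^c$ rectangles $R$, on each of which $D$ is constant. Let $\xi_i=1$ if $i\in U$ and $\xi_i=-1$ otherwise. Put
$$\gamma_i(R,T)=\mathbb E\big[\xi_i\,\mathbf 1_R(I,J)\bigm|T\big].$$

*Step 1: the $\gamma_i$ are small in total.* Fix $T$ and let $\Delta=\sum_{R,i}|\gamma_i(R,T)|$. Let $\sigma_R\in\{\pm1\}^b$ list the signs of the numbers $\gamma_i(R,T)$, and let $R^*$ be the rectangle containing $(I,J)$. Then $\Delta=\mathbb E\langle\xi,\sigma_{R^*}\rangle$. With $\lambda=\Delta/b$, convexity gives
$$e^{\lambda\Delta}\le\mathbb E\,e^{\lambda\langle\xi,\sigma_{R^*}\rangle}\le\sum_R\mathbb E\,e^{\lambda\langle\xi,\sigma_R\rangle}\le2^c(\cosh\lambda)^b\le2^ce^{\lambda^2b/2}.$$
Hence $\Delta\le\sqrt{2bc\ln2}$.

*Step 2: they bound the left side.* Fix $i$ and $R=\mathcal A\times\mathcal B$, and condition on $T-i$. Then $I-i$ and $J-i$ are independent. Under this conditioning let
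$$y_0=\Pr[I-i\in\mathcal A],\quad y_1=\Pr[I+i\in\mathcal A],\quad z_0=\Pr[J-i\in\mathcal B],\quad z_1=\Pr[J+i\in\mathcal B].$$
The number $\gamma_i(R,T)$ equals $(y_1-y_0)z_0/2$ if $i\in T$, and $y_0(z_1-z_0)/2$ if $i\notin T$. Each case has probability $1/2$. So, with $y=\min(y_0,y_1)$,
$$\begin{aligned}y_0z_0-y_1z_1&\le(y_0-y)z_0+y(z_0-z_1)\\&\le|y_1-y_0|\,z_0+y_0\,|z_1-z_0|\;=\;4\,\mathbb E\big[\,|\gamma_i(R,T)|\bigm|T-i\,\big].\end{aligned}$$
The left side is the conditional expectation of $\mathbf 1_R(I-i,J-i)-\mathbf 1_R(I+i,J+i)$. Average over $T-i$, then sum over $i$ and over the rectangles where $D=1$. By Step 1 the total is at most $4\sqrt{2bc\ln2}\le5\sqrt{bc}$. ∎

**Proof of (a).** Apply Lemma 3 to the protocol of Lemma 2 for each setting of its coins, and average. The sets $I-i$ and $J-i$ are disjoint, while $I+i$ and $J+i$ meet exactly in $i$. So each of the $b$ terms averages at least $1/2-\varepsilon$. Therefore $b(1/2-\varepsilon)\le5\sqrt{bc}$, which is (a). ∎

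This completes the proof of the theorem.

## 5. The monotone depth bound

**Corollary** [GP]. *There are explicit monotone functions in NP on $N$ variables whose fan-in-two monotone circuits need depth $\Omega(N/\log N)$.*

Pitassi and Robere [PR] later obtained $\Omega(N)$ by a different method. The proof below follows the plan of [GP]. Butterfly graphs are a known choice here (see [GJW]). We route only translations, so no routing theorem is needed.

*Proof.* **The search problem.** Let $m\ge3$, and let $e_l$, for $l\in\mathbb Z_m$, be the unit vectors of $\mathbb F_2^m$. On $V=\mathbb F_2^m\times\mathbb Z_m$, join $(u,l)$ to $(u,l+1)$ and to $(u+e_l,l+1)$. The resulting graph $(V,E)$ is connected and 4-regular.

Fix a vertex $v_0$. An assignment $\alpha\in\{0,1\}^E$ *violates* $v$ if $\sum_{e\ni v}\alpha_e\not\equiv\mathbf 1[v=v_0]\pmod2$. The number of violated vertices is always odd. Let $S$ be the Tseitin problem of finding one. Flipping a path toggles the status of its two ends. So every vertex is the only violation of some assignment.

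**Its sensitivity.** Identify $u\in\mathbb F_2^m$ with $(u,0)$. For $t\ne0$, let $P_{u,t}$ be the path from $u$ to $u+t$ that goes once round the levels, adding $t_le_l$ at level $l$. For fixed $t$ these paths leave each level from distinct vertices, so they are edge-disjoint.

Let $f$ solve $S$. Choose a uniform ordered triple $(v,u,u+t)$ of distinct points of $\mathbb F_2^m$, and a uniform $\alpha$ violating only $v$. Given the triple, $\beta=\alpha^{P_{u,t}}$ is uniform among the assignments violating exactly these three points. This distribution does not depend on their order, so $f(\beta)\ne v$ with probability $2/3$.

Fix $v,t,\alpha$ for which the conditional probability is at least $2/3$. Given these, $u$ is uniform on $2^m-2$ points. Since $\alpha$ is critical and $f$ was arbitrary, $\mathrm{cbs}(S)\ge\frac23(2^m-2)$.

**The monotone function.** Take a variable $Z_{v,\tau}$ for each vertex $v$ and each labelling $\tau$ of its four edges by $\mathbb Z_4$. There are $N=256\,m2^m$ variables. Write $x|_v$ for the restriction of $x\in\mathbb Z_4^E$ to the edges at $v$. Put $F(Z)=1$ iff some $x$ has $Z_{v,x|_v}=1$ for all $v$. This function is monotone and in NP.

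Let $(x,y)$ be an input to $S\circ g^{|E|}$, with $g$ the two-party gadget. Alice sets $Z_{v,\tau}=1$ iff $\tau=x|_v$, so $F(Z)=1$. Bob sets $Z'_{v,\tau}=1$ iff the bits $g(\tau_e,y_e)$, for $e\ni v$, do not violate $v$. Every assignment has a violation, so $F(Z')=0$.

As in [KW], the players walk down a monotone circuit for $F$, staying at gates that are $1$ on $Z$ and $0$ on $Z'$. Alice chooses the child at OR gates and Bob at AND gates, using one bit per gate. They reach a variable with $Z_{v,\tau}=1$ and $Z'_{v,\tau}=0$, so $v$ is violated by $g^{|E|}(x,y)$. By (a), the depth is $\Omega(2^m)=\Omega(N/\log N)$. ∎

## 6. Relation to known constructions

The gate $(a,u_0,u_1,v)\mapsto u_a\oplus v$ in Lemma 1 is the masked table look-up of Feige, Kilian and Naor [FKN]. It is also the $\mathbb Z_4$ gadget in other coordinates. So the $k$-party gadget is the two-party gadget composed with itself, with the low and high digits of $s$ playing Alice and Bob.

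The factor of four per level recalls [Bar]. Here each level squares the modulus, so about $\log\log k$ levels suffice.

I do not claim that the exponent $3$ is optimal. Kolesnikov's garbling of formulas [Kol] suggests that about $\log^2k$ bits are possible with a more involved construction.
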